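\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst,cite}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\tn}{\tilde\rho}
\newcommand{\on}{\bar\rho}
\newcommand{\ve}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\nm}[2]{\|#1\|_{L^{#2}}}

\title{A Short Proof of Global Well-Posedness for the Three-Dimensional
Isentropic Compressible Navier--Stokes Equations with Small Energy and Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

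\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Huang, Li and Xin on global classical
solutions of the isentropic compressible Navier--Stokes equations in $\R^3$,
for data with small energy, large oscillations and vacuum. The theorem is
obtained in full, including the large-time behavior. The far field may be
vacuum or not, all physical viscosities are allowed, and the energy threshold
depends on the initial velocity only through a bound in $\dot H^\beta$,
$\beta\in(1/2,1]$. The main observation is that the momentum equation, used at
a fixed time, turns Hoff's estimate for the acceleration into a closed scalar
differential inequality with superlinear damping.
\end{abstract}

\section{Introduction}

A viscous isentropic gas in $\R^3$, with density $\rho\ge0$, velocity $u$ and
pressure $P=a\rho^\gamma$ ($a>0$, $\gamma>1$), obeys the system
\begin{equation}\label{ns}
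\begin{cases}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)-\mu\Delta u-(\mu+\lambda)\na\dv u+\na P(\rho)=0.
\end{cases}
\end{equation}
The viscosities are constants with
\begin{equation}\label{visc}
\mu>0,\qquad 2\mu+3\lambda\ge0 .
\end{equation}
Given a constant $\tn\ge0$, we prescribe
\begin{equation}\label{data}
(\rho,u)|_{t=0}=(\rho_0,u_0),\qquad
(\rho,u)(x,t)\to(\tn,0)\quad\text{as }|x|\to\infty .
\end{equation}

Matsumura and Nishida \cite{MN} solved this problem globally for smooth small
perturbations of a state with positive density, and Hoff \cite{H95,H02}
treated discontinuous data. Weak solutions for large data were constructed by
Lions \cite{Lions} and by Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}.
When vacuum is present, strong and classical solutions exist locally in time
\cite{CCK,CK}, while Xin \cite{Xin} found classes of smooth solutions with
compactly supported density that must break down. Huang, Li and Xin \cite{HLX}
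proved that classical solutions of small energy are nevertheless global,
whatever the size of the vacuum set.

Their theorem has been extended in several directions, for instance to decay
rates and two dimensions \cite{LX19} and to nearly isothermal gases
\cite{HHPZ}. More recently, Wen \cite{Wen}, H.~Xu and Zhong \cite{XZ1}, and
L.~Xu and Zhong \cite{XZ2} obtained global strong solutions under
scaling-invariant smallness conditions. In \cite{XZ1,XZ2} the density is
bounded quite economically, by an $H^1$ estimate of the velocity and a
commutator argument of the kind used in \cite{Des,Lions}. These smallness
conditions involve $\nm{\na u_0}{2}$, however, so they do not cover the case
$\beta<1$ below, and the passage to classical solutions takes further
estimates. For the full statement we know of no proof essentially shorter than
the original one. The purpose of this paper is to give one.

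We use the following notation. Integrals without a domain are taken over
$\R^3$, and
\[
D^1=\{f\in L^6:\na f\in L^2\},\qquad
D^k=\{f\in L^1_{loc}:\na^kf\in L^2\}\quad(k\ge2),
\]
while $\|f\|_{\dot H^\beta}^2=\int|\xi|^{2\beta}|\hat f|^2d\xi$. The energy of
the data is
\[
C_0\triangleq\int\Big(\frac12\rho_0|u_0|^2+G(\rho_0)\Big)dx,\qquad
G(\rho)\triangleq\rho\int_{\tn}^{\rho}\frac{P(s)-P(\tn)}{s^2}\,ds .
\]
We put $p\triangleq P(\rho)-P(\tn)$. If $\tn=0$, then $G=p/(\gamma-1)$. If
$\tn>0$, then $G$, $p^2$ and $(\rho-\tn)^2$ are comparable on bounded ranges
of $\rho$.

The result to be proved is \cite[Theorem 1.1]{HLX}.

\begin{theorem}\label{th1}
Let \eqref{visc} hold, and let $M>0$, $\beta\in(1/2,1]$ and $\on\ge\tn+1$.
There is $\ve>0$, depending only on $\mu,\lambda,\tn,a,\gamma,\on,\beta$ and
$M$, with the following property. Suppose that
\begin{gather}
\rho_0\ge0,\quad \rho_0|u_0|^2+G(\rho_0)\in L^1,\quad u_0\in D^1\cap D^3,\quad
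(\rho_0-\tn,P(\rho_0)-P(\tn))\in H^3,\label{reg0}\\
-\mu\Delta u_0-(\mu+\lambda)\na\dv u_0+\na P(\rho_0)=\rho_0g
\quad\text{with } g\in D^1,\ \sqrt{\rho_0}\,g\in L^2,\label{comp}
\end{gather}
and that
\begin{equation}\label{small}
\sup\rho_0\le\on,\qquad \|u_0\|_{\dot H^\beta}\le M,\qquad C_0\le\ve .
\end{equation}
Then \eqref{ns}, \eqref{data} has a unique classical solution on
$\R^3\times(0,\infty)$ such that, for all $0<\tau<T<\infty$,
\begin{equation}\label{class}
\begin{cases}
(\rho-\tn,p)\in C([0,T];H^3),\\
u\in C([0,T];D^1\cap D^3)\cap L^2(0,T;D^4),\\
u_t\in L^\infty(0,T;D^1)\cap L^2(0,T;D^2),\quad
\sqrt\rho\,u_t\in L^\infty(0,T;L^2),
\end{cases}
\end{equation}
and
\begin{equation}\label{smooth}
u\in L^\infty(\tau,T;D^4),\qquad
u_t\in L^\infty(\tau,T;D^2)\cap H^1(\tau,T;D^1).
\end{equation}
This solution satisfies $0\le\rho\le2\on$ on $\R^3\times[0,\infty)$, and
\begin{equation}\label{decay}
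\lim_{t\to\infty}\int\big(|\rho-\tn|^q+\rho^{1/2}|u|^4+|\na u|^2\big)dx=0
\end{equation}
for every $q\in(2,\infty)$ if $\tn>0$, and for every $q\in(\gamma,\infty)$ if
$\tn=0$.
\end{theorem}

\begin{remark}
As in \cite{HLX}, the only result on \eqref{ns} that we use without proof is
the local theorem of Cho and Kim \cite{CK}. In particular, no blow-up
criterion is quoted.
\end{remark}

\begin{remark}
When $\tn>0$ and $\rho_0$ vanishes somewhere, $\nm{\na\rho(t)}{r}\to\infty$
for every $r>3$. This is deduced from Theorem \ref{th1} in a few lines in
\cite[Section 4]{HLX}, and we do not repeat the argument.
\end{remark}

Let us explain where the proof becomes shorter. Write
$\dot f\triangleq f_t+u\cdot\na f$, let $w\triangleq\dot u$ be the
acceleration, and set
\begin{equation}\label{XZW}
X\triangleq\nm{\na u}{2}^2+\nm{p}{2}^2,\qquad
Z\triangleq\int\rho|w|^2dx,\qquad W\triangleq\nm{\na w}{2}^2 .
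\end{equation}
In \cite{HLX} the density bound comes from a bootstrap on three quantities. It
needs evolution estimates for $\nm{\na u}{2}$, for $Z$ and for
$\int\rho|u|^3dx$, a space-time $L^4$ estimate of $p$, and Stein--Weiss
interpolation after a splitting of $u$ into solutions of two linear problems.
Of these we keep only the estimate for $Z$, which is due to Hoff \cite{H95}:
\[
Z'+\mu W\le C\big(X+X^{1/2}Z^{3/2}\big).
\]
We close it by testing the momentum equation at a fixed time, once with $w$
and once with $u-v$, where $v$ is either zero or a low-frequency part of
$u_0$. Together with an energy estimate for $u-v$, this gives
\[
Z^2\le CXW,\qquad X\le C(mZ)^{1/2}+\frac{Cm}{\min\{1,t\}},\qquad
m=\min\{\ve,t^\beta\}.
\]
So for large $Z$ the dissipation $W$ acts as a damping term $m^{-1/2}Z^{3/2}$,
and a barrier argument bounds $Z$ independently of its initial value. The only
bootstrap hypothesis on the solution is $\rho\le2\on$. The same inequalities
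also give \eqref{decay}.

The second saving is in the higher-order estimates. We bound $\nm{\na w}{2}$
before estimating any derivative of the density. A single logarithmic Gronwall
inequality then controls $(\rho-\tn,p)$ in $H^3$. This replaces the successive
$W^{1,6}$, $H^2$ and $H^3$ estimates of \cite{HLX}, and $\rho_{tt}$ and
$P_{tt}$ never appear.

Several ingredients are borrowed. The equation for $w$ and the use of the
effective viscous flux come from \cite{H95}. The argument along particle paths
is the case of Zlotnik's lemma \cite{Zl} used in \cite{LX06,HLX}. The
logarithmic inequality goes back to \cite{BKM} and was applied to \eqref{ns}
in \cite{HLXs,SWZ,HLX}. Relative energies are a standard tool (see
\cite{FJN}), and splitting a datum into a regular part and a remainder in
$L^2$ is familiar from incompressible flow \cite{Cal,Bar}. Energy estimates
for the second material derivative have been used for discontinuous densities,
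for example by Zodji \cite{Zo}. What we believe to be new is the closure in
Lemmas \ref{lemX}--\ref{lemZ} and the resulting arrangement of the proof.

Section \ref{se2} contains the local theorem, two linear estimates and the
equation for $w$. The a priori estimates are derived in Section \ref{se3}, and
Theorem \ref{th1} is proved in Section \ref{se4}.

\section{Preliminaries}\label{se2}

We call a solution of \eqref{ns}, \eqref{data} \emph{regular on $[0,T]$} if it
satisfies \eqref{class}, and \eqref{smooth} for every $\tau\in(0,T)$. By
Sobolev embedding, a regular solution is classical for $t>0$. We need the
following part of the local theory, which is also the starting point of
\cite{HLX}.

\begin{lemma}[\cite{CK}]\label{local}
Let $\tn\ge0$ and assume \eqref{visc}, \eqref{reg0} and \eqref{comp}. Then
\eqref{ns}, \eqref{data} has a regular solution on $[0,T_*]$ for some $T_*>0$.
Regular solutions are uniquely determined by their initial data.
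\end{lemma}

For vector and matrix fields we write $(\na v)_{ij}=\pa_jv^i$ and
$(\dv B)^i=\pa_jB_{ij}$, summing over repeated indices. Set
\[
S(B)\triangleq\mu B+(\mu+\lambda)(\operatorname{tr}B)\II,\qquad
\LL v\triangleq\dv S(\na v)=\mu\Delta v+(\mu+\lambda)\na\dv v .
\]
The map $S$ is symmetric, and $S(B):B\ge\mu|B|^2$ because $\mu+\lambda>0$.

We shall use the Sobolev and Gagliardo--Nirenberg--Moser inequalities (see
\cite[Chapter 13]{Tay})
\begin{gather}
\nm{f}{6}\le C\nm{\na f}{2}\quad(f\in D^1),\qquad
\nm{f}{\infty}\le C\nm{f}{6}^{1/2}\nm{\na f}{6}^{1/2}\quad(f\in W^{1,6}),
\label{sob}\\
\nm{\,|\na^jf||\na^kh|\,}{2}\le
C\big(\nm{f}{\infty}\|h\|_{H^3}+\nm{h}{\infty}\|f\|_{H^3}\big)
\quad(f,h\in H^3,\ j+k\le3),\label{moser}
\end{gather}
and two standard linear estimates.

\begin{lemma}\label{lame}
Let $v\in D^1$ satisfy $\LL v=f+\dv B$. Then, whenever the right-hand sides
are finite,
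\begin{align}
\nm{\na v}{3r/(3-r)}&\le C\big(\nm{f}{r}+\nm{B}{3r/(3-r)}\big),
\qquad 1<r<3,\label{e1}\\
\nm{\na^{k+2}v}{2}&\le C\nm{\na^k\LL v}{2},\qquad k=0,1,2,\label{e2}\\
\nm{\na v}{\infty}&\le C\big(1+\|f\|_{L^2\cap L^6}+\nm{B}{2}
+\nm{B}{\infty}\log(e+\|B\|_{H^2})\big).\label{e3}
\end{align}
\end{lemma}

\begin{proof}
The operators $\na^2\LL^{-1}$ and $\mathcal R=\na\LL^{-1}\dv$ are Fourier
multipliers, homogeneous of degree zero and smooth away from the origin, and
$\na v=\na\LL^{-1}f+\mathcal RB$. Mikhlin's theorem and Sobolev's inequality
give \eqref{e1} and \eqref{e2}, and they bound $\na\LL^{-1}f$ in
$W^{1,6}\subset L^\infty$ by $C\|f\|_{L^2\cap L^6}$. In a Littlewood--Paley
decomposition of $\mathcal RB$, the low-frequency block is bounded in
$L^\infty$ by $C\nm{B}{2}$, and the block at frequency $2^j$, $j\ge0$, by
$C\min\{\nm{B}{\infty},2^{-j/2}\|B\|_{H^2}\}$. Using the first alternative
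when $2^{j/2}\le e+\|B\|_{H^2}$ and the second otherwise, we obtain
\eqref{e3}.
\end{proof}

\begin{lemma}\label{transport}
Let $u\in C([0,T];D^1\cap D^3)\cap L^2(0,T;D^4)$, and let $\kappa$ and
$\tilde f$ be constants. If $\dot f+\kappa f\dv u=0$ and
$f(0)-\tilde f\in H^3$, then $f-\tilde f\in C([0,T];H^3)$ and
\[
\frac{d}{dt}\|f-\tilde f\|_{H^3}\le
C\nm{\na u}{\infty}\|f-\tilde f\|_{H^3}+C\nm{f}{\infty}\|\na u\|_{H^3}.
\]
\end{lemma}

\begin{proof}
The persistence of $H^3$ regularity is classical linear transport theory (see
\cite[Chapter 3]{BCD}). Let $h=f-\tilde f$. The material derivative of any
derivative of $h$ of order at most three is a linear combination of terms
$\na^j(\na u)\na^kh$ and $\tilde f\,\na^j(\na u)$ with $j+k\le3$. The estimate
follows from the $L^2$ energy inequality and \eqref{moser}, since
$|\tilde f|+\nm{h}{\infty}\le3\nm{f}{\infty}$.
\end{proof}

This lemma applies to $\rho$ and to $P$, with $\kappa=1$ and $\kappa=\gamma$.

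Next we record the rules by which we differentiate integrals and integrate by
parts. Let $(\rho,u)$ be regular on $[0,T]$. From \eqref{class} and
\eqref{smooth},
\[
\sqrt\rho\,w\in L^\infty(0,T;L^2),\qquad
w\in H^1(\tau,T;D^1)\cap L^\infty(\tau,T;D^2),\qquad
\dot w\in L^2(\tau,T;D^1).
\]
The field $u$ is bounded and Lipschitz in $x$. Its flow $\eta(\cdot,t)$ is
therefore bi-Lipschitz, and it carries $\rho_0\,dx$ to $\rho\,dx$. Changing
variables by $\eta$ gives
\begin{equation}\label{rey}
\frac{d}{dt}\int h\,dx=\int(\dot h+h\dv u)\,dx,\qquad
\frac{d}{dt}\int\rho|f|^2dx=2\int\rho f\cdot\dot f\,dx .
\end{equation}
Here it suffices that the integral on the left is finite at one time and that
$\dot h+h\dv u\in L^1_tL^1_x$, respectively $\sqrt\rho\dot f\in L^1_tL^2_x$.
The integral is then finite and absolutely continuous in $t$.

Also, if $\rho f=\dv B$ with $f\in D^1$ and $B\in L^2$, then
$\sqrt\rho f\in L^2$ and
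\begin{equation}\label{ibp}
\int\rho f\cdot\varphi\,dx=-\int B:\na\varphi\,dx
\qquad\text{for all }\varphi\in D^1\text{ with }\sqrt\rho\,\varphi\in L^2 .
\end{equation}
Indeed, standard cutoffs satisfy $\chi_R\varphi\to\varphi$ in $D^1$. Testing
with $\chi_Rf$ and using Fatou's lemma gives $\sqrt\rho f\in L^2$, and testing
with $\chi_R\varphi$ then gives \eqref{ibp}.

Finally, the momentum equation reads
\begin{equation}\label{mom}
\rho w=\dv\TT=\LL u-\na p,\qquad \TT\triangleq S(\na u)-p\,\II .
\end{equation}
Hoff's computation \cite{H95} shows that $w$ solves an equation of the same
form.

\begin{lemma}\label{hoff}
A regular solution satisfies
\begin{equation}\label{acc}
\rho\dot w=\dv\Sigma=\LL w+\dv H,\qquad \Sigma\triangleq S(\na w)+H,
\end{equation}
where, with $C$ depending only on $\mu,\lambda,a,\gamma$ and an upper bound
for $\rho$,
\begin{equation}\label{H}
\begin{gathered}
|H|\le C(1+|\na u|)|\na u|,\qquad
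|\dot H|\le C(1+|\na u|)(|\na w|+|\na u|^2),\\
|\na H|\le C(1+|\na u|)|\na^2u|+C|\na u||\na p| .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Let $Df=f_t+\dv(fu)=\dot f+f\dv u$. Then $D(\rho f)=\rho\dot f$ and
$D\pa_jf=\pa_jDf-\pa_k(f\pa_ju^k)$. Applying $D$ to \eqref{mom} gives
$\rho\dot w=\dv\Sigma$ with
\begin{equation}\label{Sigma}
\Sigma=\dot\TT+\TT\dv u-\TT(\na u)^\top .
\end{equation}
We have $\dot p=-\gamma P\dv u$ and, for any vector field $v$,
\begin{equation}\label{comm}
(\na v)^{\textstyle\cdot}=\na\dot v-\na v\,\na u .
\end{equation}
Hence $\Sigma=S(\na w)+H$, where
\[
H=\gamma P(\dv u)\II-S(\na u\,\na u)+\TT\dv u-\TT(\na u)^\top .
\]
Each entry of $H$ is a linear combination, with constant coefficients, of
terms $\pa u\,\pa u$, $p\,\pa u$ and $\pa u$. This and the formulas for
$\dot p$ and $(\na u)^{\textstyle\cdot}$ give \eqref{H}.
\end{proof}

In particular $\sqrt\rho\,\dot w\in L^2(\tau,T;L^2)$ by \eqref{ibp}. Thus $Z$
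is bounded and locally absolutely continuous on $(0,T]$.

\section{A priori estimates}\label{se3}

In this section the data satisfy \eqref{reg0}--\eqref{small}, with
$\ve\in(0,1]$ still to be chosen. We use $X,Z,W$ from \eqref{XZW}, and we set
\[
\si(t)\triangleq\min\{1,t\},\qquad
\al\triangleq\frac{2\beta+1}{4}\in\Big(\frac12,\beta\Big),\qquad
\de\triangleq\ve^{1-\al/\beta}\in(0,1].
\]
The central estimate is the following.

\begin{pro}\label{pr1}
There is $\ve\in(0,1]$, depending only on
$\mu,\lambda,\tn,a,\gamma,\on,\beta$ and $M$, such that every regular solution
on $[0,T]$ with
\begin{equation}\label{boot}
\rho\le2\on\quad\text{on }\R^3\times[0,T]
\end{equation}
satisfies $\rho\le3\on/2$ on $\R^3\times[0,T]$, as well as the bounds of Lemma
\ref{lemZ}.
\end{pro}

The proof consists of Lemmas \ref{lemE}--\ref{lemrho}. In these lemmas
$(\rho,u)$ is regular on $[0,T]$ and satisfies \eqref{boot}. The positive
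constants $c$ and $C$ depend only on the parameters listed in the proposition,
and not on $T$ or $\ve$.

We begin with the energy estimates for \eqref{mom} and \eqref{acc}.

\begin{lemma}\label{lemE}
We have
\begin{equation}\label{energy}
\sup_{0\le t\le T}\int\big(\rho|u|^2+G(\rho)+p^2\big)dx
+\int_0^T\nm{\na u}{2}^2dt\le C\ve ,
\end{equation}
and, almost everywhere on $(0,T)$,
\begin{gather}
Z'+\mu W\le C\nm{\na u}{2}\big(X^{1/2}+Z^{3/2}\big),\label{dZ}\\
Z^2\le CXW.\label{ZXW}
\end{gather}
\end{lemma}

\begin{proof}
Since $\rho G'-G=p$, we have $\dot G+G\dv u=-p\dv u$. Hence \eqref{rey},
\eqref{ibp} and \eqref{mom} give
\[
\frac{d}{dt}\int\Big(\frac12\rho|u|^2+G\Big)dx=-\int S(\na u):\na u\,dx .
\]
As $p^2\le CG$, this proves \eqref{energy}.

Testing \eqref{acc} with $w$, we find
\[
Z'=-2\int\big(S(\na w)+H\big):\na w\,dx
\le-\mu W+C\big(\nm{\na u}{2}^2+\nm{\na u}{4}^4\big).
\]
By \eqref{e1} and \eqref{mom},
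\begin{equation}\label{u6}
\nm{\na u}{6}\le C\big(Z^{1/2}+\nm{p}{6}\big).
\end{equation}
Now \eqref{dZ} follows from $\nm{\na u}{4}^4\le\nm{\na u}{2}\nm{\na u}{6}^3$
and $\nm{p}{6}^3\le C\nm{p}{2}$. Finally, testing \eqref{mom} with $w$ gives
$Z=-\int\TT:\na w\,dx\le CX^{1/2}W^{1/2}$.
\end{proof}

The next lemma bounds $X$ in terms of $Z$ at the same time. It is the only
place where the $\dot H^\beta$ bound is used.

\begin{lemma}\label{lemX}
On $(0,T]$ we have
\begin{equation}\label{XZ}
X\le C(\de\si^\al Z)^{1/2}+C\de\si^{\al-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $v\in D^1$ be independent of time, with $\sqrt{\rho_0}(u_0-v)\in L^2$. By
\eqref{rey}, the relative energy $E\triangleq\int\rho|u-v|^2dx$ is finite and
\begin{equation}\label{dE}
\frac12E'=\int\rho w\cdot(u-v)\,dx-\int\rho(u\cdot\na v)\cdot(u-v)\,dx .
\end{equation}
Testing \eqref{mom} with $u-v$, and using Young's inequality and
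\eqref{energy}, we get
\begin{equation}\label{test}
\frac\mu2\nm{\na u}{2}^2+\int\rho w\cdot(u-v)\,dx
\le C\big(\nm{\na v}{2}^2+\ve\big).
\end{equation}
We use this inequality twice. First, by the Cauchy--Schwarz inequality,
\begin{equation}\label{static}
X\le C(EZ)^{1/2}+C\big(\nm{\na v}{2}^2+\ve\big).
\end{equation}
Second, the last integral in \eqref{dE} is bounded in absolute value by
$C\nm{\na u}{2}\nm{\na v}{3}E^{1/2}$, so
\begin{equation}\label{dynamic}
E'\le C\nm{\na v}{3}^2E+C\big(\nm{\na v}{2}^2+\ve\big).
\end{equation}

Fix $t\in(0,T]$ and let $m=\min\{\ve,t^\beta\}$. We claim that $v$ can be
chosen so that
\begin{equation}\label{choice}
E(t)\le Cm,\qquad \nm{\na v}{2}^2+\ve\le Cm/\si(t).
\end{equation}
If $m=\ve$, take $v=0$ and use \eqref{energy}. Otherwise $m=t^\beta$ and
$t<1$, and we define $v$ by
$\hat v=\mathbf 1_{\{|\xi|\le t^{-1/2}\}}\hat u_0$. Plancherel's theorem and
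$\|u_0\|_{\dot H^\beta}\le M$ give
\begin{gather*}
\nm{u_0-v}{2}^2\le Ct^\beta,\qquad \nm{\na v}{2}^2+\ve\le Ct^{\beta-1},\\
\nm{\na v}{3}^2\le C\nm{\na v}{2}\nm{\na^2v}{2}\le Ct^{\beta-3/2}\le Ct^{-1}.
\end{gather*}
Thus $E(0)\le Ct^\beta$, and \eqref{dynamic} yields
$E'(s)\le Ct^{-1}E(s)+Ct^{\beta-1}$ for $0<s<t$. Gronwall's inequality gives
$E(t)\le Ct^\beta$, which proves \eqref{choice}.

Since $\ve\le1$, we have
$m=\min\{\ve,\si^\beta\}\le\ve^{1-\al/\beta}\si^\al=\de\si^\al$. So \eqref{XZ}
follows from \eqref{static} and \eqref{choice}.
\end{proof}

Together, \eqref{dZ}, \eqref{ZXW} and \eqref{XZ} form a closed differential
inequality for $Z$. For $0<t\le T$ let
$I_t\triangleq[t,t+\si(t)]\cap[0,T]$.

\begin{lemma}\label{lemZ}
If $\ve$ is small enough, then for $0<t\le T$,
\begin{equation}\label{main}
\si(t)^{-1}X(t)+Z(t)+\int_{I_t}W\,ds\le C\de\,\si(t)^{\al-2}.
\end{equation}
\end{lemma}

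\begin{proof}
Define $z$ by $Z=\de\si^{\al-2}z$. Since $Z$ is bounded, $z(t)\to0$ as
$t\to0$. In terms of $z$, \eqref{XZ} and \eqref{ZXW} give
\begin{equation}\label{XW}
X\le C\de\si^{\al-1}(1+z)^{1/2},\qquad
W\ge c\,\de\si^{\al-3}\frac{z^2}{(1+z)^{1/2}} .
\end{equation}
In particular $X^{1/2}Z^{3/2}\le C\de^2\si^{2\al-7/2}(1+z)^{7/4}$. Because
$\al>1/2$, we have $\si^{2\al-7/2}\le\si^{\al-3}$, and \eqref{dZ} becomes
\begin{equation}\label{dZ2}
Z'+\mu W\le C\de\si^{\al-3}\big[1+z+\de(1+z)^2\big].
\end{equation}
Now $\si z'\le2z+\de^{-1}\si^{3-\al}Z'$. Hence there are constants
$c_1,C_1>0$, independent of $\de$, such that
\begin{equation}\label{ode}
\si z'\le C_1(1+z)-c_1\frac{z^2}{(1+z)^{1/2}}+C_1\de(1+z)^2
\qquad\text{a.e. on }(0,T).
\end{equation}

Choose $K>0$ so large that the first two terms on the right add up to at most
$-2$ at $z=K$. Then take $\ve$ so small that $C_1\de(1+K)^2\le1$. The
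right-hand side of \eqref{ode} is now negative for $z$ near $K$, so there can
be no first time at which $z=K$. Therefore $z<K$ on $(0,T]$. This bounds $Z$,
and \eqref{XW} bounds $X$. Integrating \eqref{dZ2} over $I_t$ gives the bound
for $W$.
\end{proof}

We can now improve \eqref{boot}, which completes the proof of Proposition
\ref{pr1}.

\begin{lemma}\label{lemrho}
If $\ve$ is small enough, then $\rho\le3\on/2$ on $\R^3\times[0,T]$.
\end{lemma}

\begin{proof}
Let $\nu\triangleq2\mu+\lambda$. By \eqref{mom}, the effective viscous flux
$F\triangleq\nu\dv u-p$ solves $\Delta F=\dv(\rho w)$. Thus
$\nm{\na F}{r}\le C\nm{\rho w}{r}$ for $r=2,6$, and \eqref{sob} gives
\begin{equation}\label{F}
\nm{F}{6}\le CZ^{1/2},\qquad \nm{F}{\infty}\le CZ^{1/4}W^{1/4}.
\end{equation}
By \eqref{main} and H\"older's inequality,
\[
\int_{I_t}\nm{F}{\infty}ds
\le C\big(\de\si(t)^{\al-2}\big)^{1/2}\si(t)^{3/4}
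=C\de^{1/2}\si(t)^{(2\al-1)/4}.
\]
The intervals $I_t$ with $t\in\{\dots,\frac14,\frac12,1,2,3,\dots\}$, $t\le T$,
cover $(0,T]$. Since $2\al>1$, summation gives
\begin{equation}\label{Fint}
\int_{t_1}^{t_2}\nm{F}{\infty}ds\le C_2\de^{1/2}(1+t_2-t_1),
\qquad 0\le t_1\le t_2\le T .
\end{equation}
Decrease $\ve$ so that $C_2\de^{1/2}\le\min\{a,\nu\log\frac32\}$.

Consider the density along a particle path, and suppose that $\rho(t_2)>\on$.
As $\rho_0\le\on$, there is a last time $t_1<t_2$ with $\rho(t_1)=\on$. On
$[t_1,t_2]$ we have $p\ge P(\tn+1)-P(\tn)\ge a$, and the continuity equation
reads $\nu(\log\rho)^{\textstyle\cdot}=-p-F$. Hence
\[
\nu\log\frac{\rho(t_2)}{\on}\le-a(t_2-t_1)+C_2\de^{1/2}(1+t_2-t_1)
\le\nu\log\frac32 .\qedhere
\]
\end{proof}

From now on $\ve$ is fixed, and we turn to the higher-order estimates. In the
next two lemmas $T^*<\infty$, and $(\rho,u)$ is regular and satisfies
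\eqref{boot} on $[0,T]$ for every $T<T^*$. We work on
$I\triangleq[T^*/2,T^*)$. Constants may now depend on $T^*$ and on the solution
at time $T^*/2$, but not on $t\in I$. By \eqref{energy}, \eqref{u6} and
\eqref{main},
\begin{equation}\label{low}
\sup_I\big(Z+\|\na u\|_{L^2\cap L^6}+\|p\|_{L^2\cap L^\infty}\big)
+\int_IW\,dt\le C .
\end{equation}

\begin{lemma}\label{lemW}
We have
\begin{equation}\label{Wbound}
\sup_IW+\int_I\nm{\sqrt\rho\,\dot w}{2}^2dt\le C .
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi=\frac12S(\na w):\na w+H:\na w$. Since $\nm{H}{2}\le C$, we have
$\int\phi\,dx\ge\frac\mu4W-C$. By the symmetry of $S$ and \eqref{comm},
\[
\dot\phi=\Sigma:(\na\dot w-\na w\,\na u)+\dot H:\na w .
\]
Testing \eqref{acc} with $\dot w$ gives
$\int\Sigma:\na\dot w\,dx=-\nm{\sqrt\rho\,\dot w}{2}^2$. So \eqref{rey},
\eqref{H} and \eqref{low} yield
\begin{align*}
\frac{d}{dt}\int\phi\,dx+\nm{\sqrt\rho\,\dot w}{2}^2
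&=\int\big(\dot H:\na w-\Sigma:(\na w\,\na u)+\phi\dv u\big)dx\\
&\le C\int(1+|\na u|)(|\na w|+|\na u|^2)|\na w|\,dx\\
&\le C(1+W)+CW^{1/2}\nm{\na w}{6}.
\end{align*}
To estimate the last factor, apply \eqref{e1} to \eqref{mom} with $r=12/5$,
and to \eqref{acc} with $r=2$:
\begin{gather*}
\nm{\na u}{12}^2\le C\big(1+\nm{\rho w}{2}^{3/2}\nm{\rho w}{6}^{1/2}\big)
\le C(1+W^{1/4}),\\
\nm{\na w}{6}\le C\big(\nm{\rho\dot w}{2}+\nm{H}{6}\big)
\le C\big(\nm{\sqrt\rho\,\dot w}{2}+1+W^{1/4}\big).
\end{gather*}
Therefore
\[
\frac{d}{dt}\int\phi\,dx+\frac12\nm{\sqrt\rho\,\dot w}{2}^2\le C(1+W).
\]
The right-hand side is integrable on $I$ by \eqref{low}, and \eqref{Wbound}
follows.
\end{proof}

All derivatives of the density up to order three can now be estimated at once.

\begin{lemma}\label{lemN}
Let $N\triangleq e+\|\rho-\tn\|_{H^3}+\|p\|_{H^3}$. Then
\begin{equation}\label{Nbound}
\sup_I\big(N+\|\na u\|_{H^2}\big)
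+\int_I\big(\nm{\na^2w}{2}^2+\nm{\na^4u}{2}^2\big)dt\le C .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{low} and \eqref{Wbound}, we have $\|\rho w\|_{L^2\cap L^6}\le C$ and
\[
\nm{\na(\rho w)}{2}\le C\nm{\na w}{2}+\nm{\na\rho}{3}\nm{w}{6}\le CN .
\]
Applying \eqref{e3} and \eqref{e2} to \eqref{mom}, we obtain
\begin{equation}\label{ulog}
\nm{\na u}{\infty}\le C\log N,\qquad \|\na u\|_{H^2}\le CN .
\end{equation}
Next, \eqref{H} and the product rule give
\begin{align*}
\nm{\na H}{2}&\le C\nm{\na^2u}{2}
+C\nm{\na u}{6}\big(\nm{\na^2u}{3}+\nm{\na p}{3}\big)\le CN,\\
\nm{\na^2(\rho w)}{2}&\le C\big(\nm{\na^2w}{2}
+\nm{\na\rho}{\infty}\nm{\na w}{2}+\nm{\na^2\rho}{3}\nm{w}{6}\big)
\le C\big(\nm{\na^2w}{2}+N\big).
\end{align*}
Hence \eqref{e2}, applied first to \eqref{acc} and then to \eqref{mom}, shows
that
\begin{equation}\label{top}
\nm{\na^2w}{2}+\nm{\na^4u}{2}\le C\big(\nm{\sqrt\rho\,\dot w}{2}+N\big).
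\end{equation}
Inserting \eqref{ulog} and \eqref{top} into Lemma \ref{transport}, we find
\[
N'\le CN\log N+C\nm{\sqrt\rho\,\dot w}{2}.
\]
Thus $(\log\log N)'\le C(1+\nm{\sqrt\rho\,\dot w}{2})$, and $N$ is bounded on
$I$ by \eqref{Wbound}. The other bounds follow from \eqref{ulog} and
\eqref{top}.
\end{proof}

When a solution is restarted at some time, Lemma \ref{local} gives
\eqref{smooth} only away from that time. The last lemma shows that nothing is
lost there. It does not use any smallness.

\begin{lemma}\label{glue}
Suppose that a solution satisfies \eqref{class} on $[0,T]$ and is regular on
$[0,T_1]$ for some $T_1\in(0,T)$. Then it is regular on $[0,T]$.
\end{lemma}

\begin{proof}
We take difference quotients of \eqref{acc} along the flow $\eta$. Constants
may depend on $T$ and on the norms in \eqref{class}. Write
$f^\eta(y,t)=f(\eta(y,t),t)$, $A=(\na\eta)^{-1}$ and $J=\det\na\eta$. Then
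$A^{\pm1}$ and $J^{\pm1}$ are bounded, $A_t=-A(\na u)^\eta$, and
$J_t=J(\dv u)^\eta$. In the variable $y$, equation \eqref{mom} reads
$\rho_0w^\eta=\dv(J\,\TT^\eta A^\top)$. By \eqref{Sigma}, its time derivative
in the sense of distributions is
\[
(\rho_0w^\eta)_t=\dv(J\Sigma^\eta A^\top)
=\dv(\mathcal A\na w^\eta+\mathcal H),\qquad
\mathcal AB\triangleq JS(BA)A^\top,\quad \mathcal H\triangleq JH^\eta A^\top .
\]
This computation and the bounds \eqref{H} require only \eqref{class}. We have
$\mathcal AB:B\ge c|B|^2$, and $\mathcal A$ is Lipschitz in $t$ with values in
$L^\infty$. By \eqref{H}, $\mathcal H$ is Lipschitz in $t$ with values in
$L^2$. Moreover $\na w^\eta$ and $\sqrt{\rho_0}\,w^\eta$ belong to
$L^\infty(0,T;L^2)$.

Consequently $\psi=h^{-1}\big(w^\eta(t+h)-w^\eta(t)\big)$ solves
$(\rho_0\psi)_t=\dv(\mathcal A\na\psi+R)$, where $\nm{R}{2}\le C$ uniformly in
$t$ and $h>0$. We test with $\psi$, which is justified by mollifying in $t$
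and using \eqref{ibp}, and obtain
\[
\frac{d}{dt}\int\rho_0|\psi|^2dy+c\nm{\na\psi}{2}^2\le C
\qquad\text{on }(0,T-h).
\]
Let $0<\tau<T_1$ and $h<\tau/3$. The integral of $\int\rho_0|\psi|^2dy$ over
$(\tau/3,2\tau/3)$ is at most
$\int_{\tau/3}^{\tau}\nm{\sqrt\rho\,\dot w}{2}^2dt$, which is finite.
Integrating the last inequality from a suitable time in $(\tau/3,2\tau/3)$ and
letting $h\to0$, we get
\[
\sqrt\rho\,\dot w\in L^\infty(\tau,T;L^2),\qquad \dot w\in L^2(\tau,T;D^1).
\]
The derivation of \eqref{top}, which takes place at a fixed time, now gives
$\na^2w,\na^4u\in L^\infty(\tau,T;L^2)$. Since
\[
u_t=w-u\cdot\na u,\qquad
u_{tt}=\dot w-u\cdot\na w-u_t\cdot\na u-u\cdot\na u_t,
\]
this proves \eqref{smooth}.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{se4}

Take $\ve$ from Proposition \ref{pr1}. Let $T^*$ be the supremum of all $T$
such that a regular solution exists on $[0,T]$. By Lemma \ref{local}, $T^*>0$
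and the solution is unique on $[0,T^*)$. Its density is nonnegative by the
continuity equation. The function $t\mapsto\nm{\rho(t)}{\infty}$ is continuous
and is at most $\on$ at $t=0$. By Proposition \ref{pr1} it never reaches
$2\on$, so \eqref{boot} holds for every $T<T^*$.

\medskip
\emph{Global existence.} Suppose that $T^*<\infty$. By \eqref{low}, Lemmas
\ref{lemW} and \ref{lemN}, and $u_t=w-u\cdot\na u$, all the norms in
\eqref{class} stay bounded as $T\uparrow T^*$. In particular
\[
\na u\in L^2(0,T^*;H^3)\cap H^1(0,T^*;H^1)\subset C([0,T^*];H^2).
\]
Lemma \ref{transport} then gives $(\rho-\tn,p)\in C([0,T^*];H^3)$, so
\eqref{class} holds on $[0,T^*]$. The energy at time $T^*$ is finite by
\eqref{energy} and Fatou's lemma. Thus $(\rho,u)(T^*)$ satisfies \eqref{reg0}.

Choose $t_n\uparrow T^*$ such that $-w(t_n)$ converges weakly in $D^1$ to some
$g$. As $\rho(t_n)\to\rho(T^*)$ uniformly and $Z$ is bounded, we have
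$\sqrt{\rho(T^*)}\,g\in L^2$. Passing to the limit in \eqref{mom} gives
\eqref{comp} at time $T^*$.

Lemma \ref{local} therefore continues the solution to some $T'>T^*$, and
\eqref{class} holds on $[0,T']$. By Lemma \ref{glue} the continued solution is
regular on $[0,T']$. This contradicts the definition of $T^*$, so
$T^*=\infty$.

\medskip
\emph{Large-time behavior.} For $t\ge1$, \eqref{main} and \eqref{u6} bound
$X$, $Z$, $\nm{\na u}{6}$ and $\int_t^{t+1}W\,ds$ uniformly in $t$. By
\eqref{rey} and \eqref{comm},
\[
\Big|\frac{d}{dt}\nm{\na u}{2}^2\Big|
\le C\big(\nm{\na u}{2}W^{1/2}+\nm{\na u}{3}^3\big)\le C(1+W^{1/2}).
\]
So $\nm{\na u}{2}^2$ is uniformly continuous on $[1,\infty)$. It is integrable
by \eqref{energy}, and hence it tends to zero. It follows that
\[
\int\rho^{1/2}|u|^4dx\le\nm{\sqrt\rho\,u}{2}\nm{u}{6}^3\to0 .
\]

Next, \eqref{dZ} and \eqref{ZXW} give $Z'+cZ^2\le C\nm{\na u}{2}$ for $t\ge1$.
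The right-hand side tends to zero, and therefore so does $Z$. Since
$p=\nu\dv u-F$ is bounded in $L^2\cap L^\infty$, \eqref{F} yields
\[
\nm{p}{4}^4=\int p^3(\nu\dv u-F)\,dx
\le C\nm{p}{6}^3\nm{\na u}{2}+C\nm{p}{18/5}^3Z^{1/2}\to0 .
\]
If $\tn>0$, then $|\rho-\tn|\le C|p|$, and interpolation gives
$\nm{\rho-\tn}{q}\to0$ for $2<q<\infty$. If $\tn=0$, then
$p=a\rho^\gamma=(\gamma-1)G$ is also bounded in $L^1$. Hence $\nm{p}{r}\to0$
for $1<r<\infty$, that is, $\nm{\rho}{q}\to0$ for $\gamma<q<\infty$. This
proves \eqref{decay} and completes the proof of Theorem \ref{th1}. \qed

\end{document}
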